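# A short proof of the Debord–Skandalis comparison theorem for blowup groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debord and Skandalis compared the connecting and full index elements of a blowup groupoid with those of the corresponding deformation to the normal cone. We give a simpler proof of their theorem, in its full generality. The two groupoids are complementary pieces of a single blowup. The comparison formula is the relation ∂∂ = 0 at its corner, and invertibility amounts to the $KK$-contractibility of its front face. The proof uses no equivariant $KK$-theory, no descent and no foliation algebras, and it does not assume the Connes–Thom isomorphism.

## 1. The theorem

Manifolds are second countable. Unit spaces and source fibres are Hausdorff, but arrow spaces need not be. As in [DS], we allow Lie groupoids with saturated boundary or corners.

For a Lie groupoid $X$, we write $X|_U$ for its restriction to $U\subset X^{(0)}$, $\mathfrak AX$ for its algebroid, $\natural$ for the anchor, and $S^*X$ for the sphere bundle of $\mathfrak A^*X$. The algebra $C^*(X)$ is either always the full one or always the reduced one. We write $\Psi^*(X)$ for the closure, in its multiplier algebra, of the compactly supported classical pseudodifferential operators of order $\le 0$. Put $\mathbb R_+=[0,\infty)$ and $\mathbb R_+^*=(0,\infty)$.

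**The groupoids.** Let $G\rightrightarrows M$ be a Lie groupoid. Let $\Gamma\rightrightarrows V$ be an amenable embedded Lie subgroupoid, with $V$ closed in $M$. The normal bundle $\mathcal N$ of $\Gamma$ in $G$ is a groupoid over the normal bundle $N$ of $V$ in $M$. Put $\mathring{\mathcal N}=\mathcal N|_{N\setminus V}$.

The deformation to the normal cone is
$$D=DNC_+(G,\Gamma)=(G\times\mathbb R_+^*)\sqcup(\mathcal N\times\{0\}).$$
Call its second coordinate $t$. The group $\mathbb R_+^*$ acts by $\lambda(g,t)=(g,\lambda t)$ and $\lambda(\xi,0)=(\xi/\lambda,0)$. Let $\tilde D$ be the restriction of $D$ to the complement of $V\times\mathbb R_+$. The spherical blowup groupoid is
$$B=SBlup_{r,s}(G,\Gamma)=\tilde D/\mathbb R_+^*=G|_{M\setminus V}\sqcup(\mathring{\mathcal N}/\mathbb R_+^*).$$

**The connecting and index elements.** A groupoid $X$ built from $D$ has an open saturated part $X^\circ=\{t>0\}$ and a closed part $X^\partial=\{t=0\}$. Let $P$ stand for either $C^*$ or $\Psi^*$, and put
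$$J(X)=C^*(X^\circ),\qquad Q(X)=P(X)/J(X).$$
Let $\partial_X\in KK^1(Q(X),J(X))$ be the class of this extension.

- For $P=C^*$, we have $Q(X)=C^*(X^\partial)$, and $\partial_X$ is the *connecting element*.
- For $P=\Psi^*$, $Q(X)$ is the *full symbol algebra* $\Sigma(X)$, and $\partial_X$ is the *full index element*.

Let $i:C^*(G|_{M\setminus V})\to C^*(G)$ be the inclusion. Let $\iota\in KK^1(J(B),J(D))$ be the exterior product of $[i]$ with the Bott class, that is, with the class of $0\to C_0(\mathbb R_+^*)\to C_0(\mathbb R_+)\to\mathbb C\to0$.

**The Connes–Thom element.** For an interval $\Lambda$ with $(0,\infty)\subset\Lambda\subset[0,\infty]$, put
$$L_\Lambda=(\tilde D\times\Lambda)/\mathbb R_+^*,\qquad \lambda(d,u)=(\lambda d,u/\lambda).\tag{1}$$
Normalising $u=1$ identifies $L_{(0,\infty)}$ with $\tilde D$. Each endpoint belonging to $\Lambda$ contributes a copy of $B$. The Connes–Thom element $\beta$ is the class of
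$$0\to Q(\tilde D)\to Q(L_{(0,\infty]})\to Q(B)\to0,$$
as in [DS, §3.3], where the coordinate is $1/u$. With $j:Q(\tilde D)\to Q(D)$ induced by inclusion, put
$$\hat\beta=\beta\otimes[j]\in KK^1(Q(B),Q(D)).$$
In [DS] this is called $\hat\beta''$ when $P=C^*$ and $\hat\beta_\Sigma$ when $P=\Psi^*$.

Finally, a submanifold $Y\subset X^{(0)}$ is *$\mathfrak AX$-small* if $\natural(\mathfrak A_yX)\not\subset T_yY$ for every $y\in Y$.

> **Theorem** ([DS, Theorem 6.8]). For both choices of $P$:
>
> **(a)** $\partial_B\otimes\iota=\hat\beta\otimes\partial_D$.
>
> **(b)** If $V$ is $\mathfrak AG$-small, then $i$ is an isomorphism and $\hat\beta$ is invertible.

In [DS] the Bott class is suppressed from the notation in (a). This is the central theorem of that paper: its index computations for blowups and for the Boutet de Monvel type calculus rest on this comparison.

### Previous work and what is new

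The only earlier proof I know is that of Debord and Skandalis [DS, §§3.3 and 6.1], whose general part also appears in [DS2]. For later accounts of the constructions, see [DS3, Ob]. Their proof has three components, and we replace each of them.

1. They invert $\beta$ by constructing Dirac and dual Dirac elements that are mutually inverse in Le Gall's groupoid-equivariant $KK$-theory [LG]. They then apply descent and identify the result with an extension class. We use one explicit family of groupoids over a square (Lemma 2).
2. They remove a small submanifold by means of auxiliary local foliations and a result of Hilsum and Skandalis on foliation algebras [HS]. We use Dini's theorem (Lemma 1).
3. They compare $B$ with $\tilde D$ and then $\tilde D$ with $D$, proving invertibility at each stage for the convolution, pseudodifferential and symbol algebras. We realise $-\hat\beta$ by a single extension and show that its middle algebra is $KK$-contractible.

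The proof also gives an exact criterion, valid without smallness, which is not stated in [DS]. It involves the front face $F$ defined in §4.

> **Complement.** The following are equivalent: $\hat\beta''$ is invertible; $\hat\beta_\Sigma$ is invertible; $C^*(F)$ is $KK$-contractible.

Several ideas are borrowed. It is classical that a deformation to the normal cone is open in a blowup ([Fu, Chapter 5], [DS, Remark 4.5]). The measure-zero condition behind Lemma 1 is mentioned in [DS, §6.1.3], and contractible algebras of principal symbols are used there too. Lemma 2 is a known consequence of Connes' Thom isomorphism [Co1, FS]. Our direct proof of it adapts the idea of rescaling an action from [ENN] and [Co2].

## 2. Standard facts

We use only the following background. Write $A\sim0$ if $KK(A,A)=0$. A *cone* is an algebra isomorphic to some $C_0(\mathbb R_+,A)$. Cones are $\sim0$.

**Exact sequences** ([Bl, §19], [CS]). An extension $0\to I\to A\xrightarrow{\pi}A/I\to0$ of separable C\*-algebras is *semisplit* if $\pi$ has a completely positive section. This is automatic if $A/I$ is nuclear. A semisplit extension has a class $\partial\in KK^1(A/I,I)$, which is natural for morphisms of extensions and gives the boundary maps of the six-term exact sequences. In particular:

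- $[\pi]\otimes\partial=0$;
- $[\pi]$ is invertible if and only if $I\sim0$;
- $\partial$ is invertible if and only if $A\sim0$;
- if two of the three algebras are $\sim0$, so is the third.

**Bott periodicity for the plane** ([Co2, II.5], [ENN]). Let $\mathcal T$ be the tangent groupoid of the line. It is the groupoid of the action $v\cdot(y,q)=(y+qv,q)$ of $\mathbb R$ on $\mathbb R\times[0,1]$. Evaluation at $q=1$ is a $KK$-equivalence
$$C^*(\mathcal T)\to\mathcal K=\mathcal K(L^2\mathbb R).$$
This says that the Bott generator of $K^0(\mathbb R^2)$ has index $\pm1$.

**Groupoid algebras** ([Re, MW, AR, MP, LMN]). There is an exact sequence
$$0\to C^*(X)\to\Psi^*(X)\to C_0(S^*X)\to0.$$
It is natural for three operations:

- extension by zero from an open set of units, which is injective;
- restriction to a closed saturated set;
- pullback to an action groupoid $X\ltimes Z$ with $Z\to X^{(0)}$ proper.

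The full and reduced algebras of an amenable groupoid coincide and are nuclear. If $U$ is open and saturated, and $X$ is amenable over its complement $C$, then $0\to C^*(X|_U)\to C^*(X)\to C^*(X|_C)\to0$ is exact. Amenability passes to restrictions, action groupoids, extensions, equivalent groupoids, and finite unions of locally closed saturated pieces.

These facts are already needed to state the theorem. The groupoid $\mathcal N$ is an extension of $\Gamma$ by a groupoid of translations, and $B^\partial$ is equivalent to $\mathring{\mathcal N}\rtimes\mathbb R_+^*$. So both are amenable. Every $X^\partial$ we use is a finite union of copies of $\mathcal N$, $\mathring{\mathcal N}$ and $B^\partial$, and is therefore amenable. We get an exact sequence
$$0\to C^*(X^\partial)\to\Sigma(X)\to C_0(S^*X)\to0.\tag{2}$$
Thus $Q(X)$ is nuclear. Moreover, $Q$ turns a decomposition into an open and a closed saturated part into a short exact sequence. For $Q=\Sigma$ this follows from (2) and the nine lemma.

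## 3. Two lemmas

**Lemma 1.** *Let $Y\subset X^{(0)}$ be a closed $\mathfrak AX$-small submanifold, with complement $U$. Then $C^*(X|_U)=C^*(X)$.*

*Proof.* Let $X_x$ be a source fibre, and let $\gamma\in X_x$ have range $y\in Y$. The differential of $r|_{X_x}$ at $\gamma$ has image $\natural(\mathfrak A_yX)$. By smallness, some smooth function $h$ near $y$ vanishes on $Y$ and satisfies $d(h\circ r|_{X_x})_\gamma\ne0$. So $X_x\cap r^{-1}(Y)$ is locally contained in a hypersurface of $X_x$, and has measure zero.

Fix a smooth right Haar system $(\nu_x)$. The norm $\|f\|_1=\sup_x\int_{X_x}|f|\,d\nu_x$ is submultiplicative, and the C\*-norm satisfies $\|f\|\le\max(\|f\|_1,\|f^*\|_1)$. Applying this to the self-adjoint element $f^**f$ gives
$$\|f\|^2\le\|f^*\|_1\,\|f\|_1.\tag{3}$$

Choose continuous functions $\chi_n:X^{(0)}\to[0,1]$, each equal to $1$ near $Y$, that decrease pointwise to the indicator function of $Y$. Let $f$ be continuous and compactly supported in a chart of $X$. Such functions span a dense subspace of $C^*(X)$.

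The functions $x\mapsto\int(\chi_n\circ r)|f|\,d\nu_x$ are continuous, have compact support, and decrease to $0$. By Dini's theorem, $\|\chi_nf\|_1\to0$. Since $\|(\chi_nf)^*\|_1\le\|f^*\|_1$, inequality (3) gives $\chi_nf\to0$ in $C^*(X)$. The same argument for $f^*$ gives $f\chi_n\to0$. Hence $f$ is the limit of the elements $(1-\chi_n)f(1-\chi_n)\in C_c(X|_U)$. ∎

For a smooth homomorphism $c:T\to\mathbb R$, the *skew product* $T\times_c\mathbb R$ is the groupoid whose arrows $(\gamma,y)$ go from $(s\gamma,y)$ to $(r\gamma,y+c(\gamma))$.

**Lemma 2.** *Let $T$ be an amenable Lie groupoid. If $C^*(T\times_c\mathbb R)\sim0$, then $C^*(T)\sim0$.*

*Proof.* For $(p,q)\in[0,1]^2$, let the product of $T$ with the group $\mathbb R$ act on $T^{(0)}\times\mathbb R$ by
$$(\gamma,v)\cdot(s\gamma,y)=(r\gamma,\ y+p\,c(\gamma)+qv).$$
Together these actions form one amenable groupoid over the square. Let $A$ be its C\*-algebra. We can read off three parts of this groupoid.

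- **Over $q>0$**, replace $v$ by the coordinate $y+pc(\gamma)+qv$. The family becomes constant, with fibre $T\times\mathrm{Pair}(\mathbb R)$ and fibre algebra $C^*(T)\otimes\mathcal K$.
- **Over $q=0$, $p>0$**, replace $y$ by $y/p$. The family becomes constant, with fibre algebra $C^*(T\times_c\mathbb R)\otimes C^*(\mathbb R)\sim0$.
- **Over $p=0$**, the groupoid is $T\times\mathcal T$.

Let $e_p:A\to C^*(T)\otimes\mathcal K$ be evaluation at $(p,1)$. By the first description, $e_0$ and $e_1$ are homotopic.

The algebra over $p>0$ is an extension of two cones, by the first two descriptions. So restriction to the edge $p=0$ is a $KK$-equivalence. By the third description and Bott periodicity, $[e_0]$ is invertible.

The map $e_1$ factors through the algebra of the edge $p=1$. This algebra has a cone as an ideal, and the quotient is the fibre at $(1,0)$, which is $\sim0$. So $[e_1]=0$.

Thus $[e_0]$ is both invertible and zero, and $C^*(T)\otimes\mathcal K\sim0$. ∎

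## 4. Proof of the theorem

### Step 1. One groupoid containing both $D$ and $B$

Restrict $D\times\mathbb R_+$ to the complement of the set of units $(V\times\mathbb R_+)\times\{0\}$. Let $H$ be the quotient of this restriction by the action $\lambda(d,u)=(\lambda d,u/\lambda)$.

Regarding $\mathbb R$ as a space, we have $DNC_+(G\times\mathbb R,\Gamma\times\{0\})=D\times\mathbb R$. So $H$ is the half $u\ge0$ of the spherical blowup of $G\times\mathbb R$ along $\Gamma\times\{0\}$. It has the following pieces.

1. The part $u>0$ is $D$, by normalising $u=1$. The part $u=0$ is $B$.
2. Normalising $t=1$ identifies $H^\circ$ with the restriction of $G\times\mathbb R_+$ to the complement of $V\times\{0\}$. This agrees with the first identification on $D^\circ$, because $tu$ is invariant.
3. The *front face* $F=H^\partial$ is the union of the open part $\mathcal N$ and the closed part $B^\partial$. Its unit space is the radial compactification of $N$.
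4. The set $V\times\mathbb R_+\subset D^{(0)}$ is closed in $H^{(0)}$. The restriction of $H$ to its complement is $L_{[0,\infty)}$.

We obtain a commutative diagram whose rows are short exact sequences:
$$
\begin{array}{ccccc}
J(D)&\to&P(D)&\to&Q(D)\\
\downarrow&&\downarrow&&\downarrow\\
J(H)&\to&P(H)&\to&Q(H)\\
\downarrow&&\downarrow&&\downarrow\\
J(B)&\to&P(B)&\to&Q(B).
\end{array}\tag{4}
$$

*The left column is a semisplit extension with class $\iota$.* By item 2, $J(H)$ is a subalgebra of $C_0(\mathbb R_+,C^*(G))$. It contains $J(D)=C_0(\mathbb R_+^*,C^*(G))$, and its image at $0$ is $i(J(B))$. So the column is the pullback by $i$ of the cone extension of $C^*(G)$.

*The right column is a semisplit extension with class $-\hat\beta$.* It is exact and semisplit by §2. Consider
$$0\to Q(\tilde D)\to Q(L_{[0,\infty]})\to Q(B)\oplus Q(B)\to0.$$
Its class is $(\beta_0,\beta)$, where $\beta_0$ is the class given by $L_{[0,\infty)}$. Now $L_{[0,\infty]}$ is the groupoid of an action of $B$ on a bundle of compact intervals. Pullback therefore gives a homomorphism $Q(B)\to Q(L_{[0,\infty]})$ that lifts the diagonal. Hence $\beta_0+\beta=0$. By item 4 and naturality, the right column has class $\beta_0\otimes[j]=-\hat\beta$.

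The middle column is a complex, so it too is exact, by the nine lemma.

### Step 2. Proof of (a)

Let $I=\ker(P(H)\to Q(B))$. By (4), $I=P(D)+J(H)$ and $P(D)\cap J(H)=J(D)$. So there is an extension
$$0\to J(D)\to I\xrightarrow{\ \pi\ }Q(D)\oplus J(B)\to0.$$
Over the two summands it restricts to the top row and the left column of (4). Adding their completely positive sections shows that it is semisplit, and its class is $\eta=(\partial_D,\iota)$.

Let $\varepsilon$ be the class of $0\to I\to P(H)\to Q(B)\to0$. This extension maps onto both the right column and the bottom row of (4). So $\varepsilon\otimes[\pi]=(-\hat\beta,\partial_B)$. Since $[\pi]\otimes\eta=0$,
$$0=\varepsilon\otimes[\pi]\otimes\eta=-\hat\beta\otimes\partial_D+\partial_B\otimes\iota.$$
This proves (a).

### Step 3. Proof of the Complement

By Step 1, $\hat\beta$ is invertible if and only if $Q(H)\sim0$. For $P=C^*$ we have $Q(H)=C^*(F)$.

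The principal $\mathbb R_+^*$-bundle $\tilde D^{(0)}\to B^{(0)}$ is trivial, as its group is contractible. So by item 4, $H^{(0)}$ is the union of the closed set $V\times\mathbb R_+$ and an open set homeomorphic to $B^{(0)}\times\mathbb R_+$. On each of these products, every vector bundle is pulled back from the first factor. Thus $C_0(H^{(0)})$ and $C_0(S^*H)$ are both extensions of two cones, and
$$C_0(H^{(0)})\sim0,\qquad C_0(S^*H)\sim0.\tag{5}$$
By (2), $\Sigma(H)\sim0$ if and only if $C^*(F)\sim0$. This proves the Complement.

### Step 4. Proof of (b)

Suppose that $V$ is $\mathfrak AG$-small. By Lemma 1, $i$ is an isomorphism. By the Complement, it remains to prove $C^*(F)\sim0$.

For $x\in V$, choose $a\in\mathfrak A_xG=\ker ds_x$ with $\natural a\notin T_xV$. The line $\tau\mapsto\tau[a]$ in $T_xG/T_x\Gamma$ lies in the source fibre of $\mathcal N$ at $0_x$. Its image under the range map is the line $\tau\mapsto\tau[\natural a]$ in $N_x$, which is not tangent to the zero section. So the zero section $V\subset F^{(0)}$ is $\mathfrak AF$-small. By Lemma 1, $C^*(F)=C^*(T)$, where
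$$T=F|_{F^{(0)}\setminus V}=(\mathring{\mathcal N}\times\mathbb R_+)/\mathbb R_+^*.$$

Choose a Euclidean metric on $N$, and define $c:T\to\mathbb R$ by $c[\xi,u]=\log|r\xi|-\log|s\xi|$. Along each $\mathbb R_+^*$-orbit, $|s\xi|$ takes every positive value exactly once. Hence
$$\mathring{\mathcal N}\times\mathbb R_+\to T\times_c\mathbb R,\qquad(\xi,u)\mapsto([\xi,u],\log|s\xi|)$$
is an isomorphism of Lie groupoids. So $C^*(T\times_c\mathbb R)$ is a cone, and Lemma 2 gives $C^*(T)\sim0$. This completes the proof of the theorem. ∎

## 5. Application: the relative index formula

This section is not needed for the theorem. Debord and Skandalis use equivariant $KK$-theory a second time, in [DS, Proposition 5.4], to compute the index when $\Gamma=V$. Lemma 2 replaces that use as well. The formal reductions below follow [DS, §3.2].

For $X=B,H,D$, let $\mathcal C(X)$ be the mapping cone of the map $C_0(X^{(0)})\to\Sigma(X)$ given by multiplication operators. The *relative index* is
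$$\mathrm{ind}_X:K_*(\mathcal C(X))\to K_*\big(\mathrm{Cone}(\Psi^*(X)\to\Sigma(X))\big)\cong K_*(J(X)).$$
The mapping cone of $C_0(M)\to C_0(S^*G)$ is $C_0(\mathfrak A^*G)$. The same construction for this map gives the analytic index $\mathrm{ind}_G:K_*(C_0(\mathfrak A^*G))\to K_*(C^*(G))$.

> **Corollary** ([DS, Corollary 6.14(b)]). If $\Gamma=V$ is $\mathfrak AG$-small, there is a natural isomorphism $K_*(\mathcal C(B))\cong K_*(C_0(\mathfrak A^*G))$ under which $i_*\circ\mathrm{ind}_B=\mathrm{ind}_G$.

*Proof.* We first show that $C_0(N)\to\Psi^*(\mathcal N)$ is a $KK$-equivalence. Let $W$ be the groupoid of the action of the bundle of groups $E=\mathfrak AG|_V$ on $N\times[0,1]$ given by
$$a\cdot(n,\tau)=(n+\tau[\natural a],\tau).$$
Its fibre $W_1$ is $\mathcal N$. Its part $\tau>0$ is isomorphic to $\mathcal N\times(0,1]$, whose algebra is a cone.

The part $\tau<1$ also has algebra $\sim0$. Indeed, over an open set $U\subset V$ trivialising $E$, it is $Z\rtimes\mathbb R^k$ with $Z=N|_U\times[0,1)$, and $C_0(Z)$ is a cone. For $1\le l\le k$, the change of variables $(z,y)\mapsto((-ye_l)\cdot z,y)$ identifies the skew product of $Z\rtimes\mathbb R^l$ by the last coordinate with $(Z\rtimes\mathbb R^{l-1})\times\mathrm{Pair}(\mathbb R)$. So $C^*(Z\rtimes\mathbb R^k)\sim0$, by Lemma 2 and induction. Finitely many such sets $U$, not necessarily connected, cover $V$. We add their ideals one at a time, using $(I+I')/I=I'/(I\cap I')$.

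On both parts, $\tau>0$ and $\tau<1$, the algebra of principal symbols is a cone, so $\Psi^*\sim0$ there too. Hence the restrictions from $\Psi^*(W)$ to $\Psi^*(W_0)$ and to $\Psi^*(W_1)$ are $KK$-equivalences. They commute with the maps from $C_0(N)$. By Fourier transform, $\Psi^*(W_0)$ is $C_0$ of a closed ball bundle over $N$, so $C_0(N)\to\Psi^*(W_0)$ is a homotopy equivalence. This proves the first claim.

Restriction to $t=0$ gives an extension
$$0\to C_0(\mathfrak A^*G\times\mathbb R_+^*)\to\mathcal C(D)\to\mathrm{Cone}\big(C_0(N)\to\Psi^*(\mathcal N)\big)\to0,$$
whose quotient has zero $K$-theory by that claim. Thus $K_{*+1}(\mathcal C(D))\cong K_*(C_0(\mathfrak A^*G))$. On the ideal, $\mathrm{ind}_D$ is by definition the suspension of $\mathrm{ind}_G$.

Finally, $K_*(\mathcal C(H))=0$, by (5) and $\Sigma(H)\sim0$. So the boundary map $\delta$ of $0\to\mathcal C(D)\to\mathcal C(H)\to\mathcal C(B)\to0$ is an isomorphism. The left column of (4) has class $\iota$, so naturality of boundary maps gives $\mathrm{ind}_D\circ\delta=\iota_*\circ\mathrm{ind}_B$. Cancelling the Bott class gives the formula. ∎
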